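\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Primes dividing invariants of CM Picard curves: a short proof]{A short proof of the bound on primes dividing invariants of CM Picard curves}
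\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K{\i}l{\i}\c{c}er, Lorenzo Garc\'ia and Streng bounded the primes in the denominators of invariants of Picard curves with complex multiplication. We give a short proof of their theorem, by showing that such a prime, if larger than $3$, divides the determinant of a positive definite ternary trace form.

The proof uses no stable models, no decomposition of the reduced Jacobian, and no quaternion algebras. It also lowers the bound from $196\Delta^{3/2}$ to $\frac{8}{27}\Delta$, where $\Delta$ is the discriminant of the real cubic order.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve with \emph{complex multiplication (CM)} has an integral $j$-invariant, so its \emph{class polynomial} can be found by rounding a numerical approximation. Invariants of CM curves of higher genus have denominators, and these have to be controlled before the same method can be trusted.

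In genus $2$, Goren and Lauter \cite{GL} bounded the primes in the denominators, and Lauter and Viray \cite{LV} gave a formula for a multiple of the denominators. In genus $3$, the primes of bad reduction were bounded by K{\i}l{\i}\c{c}er, Lauter, Lorenzo Garc\'ia, Newton, Ozman and Streng \cite{KLLNOS}. For Picard curves $y^3=x^4+ax^2+bx+c$, K{\i}l{\i}\c{c}er, Lorenzo Garc\'ia and Streng \cite{KLS} introduced invariants with a power of $b$ as denominator, and proved a much smaller bound for those.

The proof in \cite{KLS} is the only earlier one that we know of. It splits the reduced Jacobian $\Jbar$, up to isogeny, into an elliptic curve $E$ and an abelian surface. At bad primes this requires the stable model and an appendix on its components. It then builds an isogeny $E^3\to\Jbar$, writes the CM order as a ring of matrices over $\End(E)\otimes\Q$, proves that the entries commute, and estimates them. Ionica et al.\ \cite{IKLLMV} develop this matrix method further for primes of bad reduction.

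In this paper we work with the inclusion $i:E\to\Jbar$ alone. The map $\alpha\mapsto i^\dagger\alpha i$ sends the real cubic order to $\Z$ and defines a positive definite form of rank three on it. Modulo the prime, this form factors through a vector space of dimension at most two, so the prime divides its determinant. The inequality of arithmetic and geometric means bounds that determinant. This proves the main theorem of \cite{KLS} with a better bound (Theorem~\ref{thm:main}). We also recover its refinement to an explicit set of primes (Theorem~\ref{thm:main2}).

Several ingredients come from earlier work. The use of an elliptic curve stable under the automorphism of order three, and the double cover in Section~\ref{sec:smooth}, are from \cite{KLS}. Reducing the tangent space is an idea of \cite[Section~5]{KLLNOS}. Coordinates adapted to a cluster of branch points are standard in the reduction theory of cyclic covers; see B\"orner--Bouw--Wewers \cite{BBW}. Totally positive elements of given trace, like our $\delta$ below, go back to Gross--Zagier \cite{GZ}. The closest use of them is by Howard \cite{Howard}, who intersects CM cycles with special divisors on unitary Shimura varieties. For maximal orders, and under conditions on the discriminants, he obtains exact multiplicities by deformation theory. Proposition~\ref{prop:divides} is an elementary counterpart of his formula, without multiplicities and for all orders. Our proofs use no results from these papers.

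\section{Picard curves, invariants, and the main theorem}

This section fixes the notation and states the bound. Throughout, $L$ is a number field. No statement below is affected by replacing $L$ with a finite extension and a prime of $L$ with a prime above it, and we do so freely. In particular, $L$ contains a primitive third root of unity $\omega$.

\subsection{Picard curves}

A \emph{Picard curve} over $L$ is a smooth plane quartic with affine equation
\begin{equation}\label{eq:picard}
C:\ y^3=x^4+ax^2+bx+c.
\end{equation}
The automorphism $\rho:(x,y)\mapsto(x,\omega y)$ has five fixed points: the four points with $y=0$ and the point at infinity. Let $J=\Jac(C)$ and $\zeta_3=\rho_*\in\End(J)$. The basis $dx/y^2$, $x\,dx/y^2$, $dx/y$ of the regular differentials consists of eigenvectors of $\rho^*$, and shows that the characteristic polynomial of $\zeta_3$ on the tangent space $\Lie(J)$ is
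\begin{equation}\label{eq:charpoly}
(X-\omega)^2(X-\omega^2).
\end{equation}
It also shows that $1+\zeta_3+\zeta_3^2=0$, as $\End(J)$ acts faithfully on $\Lie(J)$.

\subsection{Complex multiplication}

We assume from now on that $\End(J_{\overline L})$ is an order $\OO$ in a number field $K$ of degree $6$, and we enlarge $L$ so that $\OO=\End(J)$. Since $\zeta_3\in K$, positivity of the Rosati involution implies that $K$ is a CM field and that this involution is complex conjugation \cite[\S21]{Mumford}. Let $K_+$ be the totally real cubic subfield, so that $K=K_+(\zeta_3)$.

We write $\OO_+=\OO\cap K_+$, and $\Delta(\OO_+)>0$ for its discriminant. The trace and norm of $K_+/\Q$ are denoted by $\tr$ and $\Nm$.

\subsection{Invariants of Picard curves}

Give $a,b,c$ the weights $2,3,4$. Following \cite{KLS}, we call $j=u/b^\ell$ an \emph{absolute Picard curve invariant} if $u\in\Z[a,b,c]$ is homogeneous of weight $3\ell$. Our curve has $b\ne0$, for otherwise $(x,y)\mapsto(x^2,y)$ would map it onto an elliptic curve, whereas $J$ is simple. So $j(C)\in L$ is defined.

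If an affine substitution in $x$ and a scaling of $y$ turn \eqref{eq:picard} into another equation of that shape, then they multiply $a,b,c$ by $s^2,s^3,s^4$ for some $s\neq 0$. Hence they do not change $j(C)$.

\subsection{The main result and an overview of the proof}

\begin{theorem}\label{thm:main}
Suppose that $C/L$ is a Picard curve for which $\End(\Jac(C)_{\overline L})$ is an order $\OO$ in a sextic number field $K$. Suppose that $\frakp\mid p$ is a prime of $L$ with $\ord_\frakp(j(C))<0$ for some absolute Picard curve invariant $j$. Then
\begin{equation}\label{eq:newbound}
p\le\frac{8}{27}\,\Delta(\OO_+).
\end{equation}
In particular, for every $\mu\in\OO$ with $K_+=\Q(\mu)$ we have
\begin{equation}\label{eq:oldbounds}
p\le\tr(\mu^2)^3\qquad\text{and}\qquad
p\le\Bigl(1+\frac{16}{\pi}\Delta(\OO_+)^{1/2}\Bigr)^3<196\,\Delta(\OO_+)^{3/2}.
\end{equation}
\end{theorem}

The inequalities \eqref{eq:oldbounds}, for $\mu\in\Z+2\OO$, are \cite[Theorem~2.2]{KLS}.

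The proof has three steps. Section~\ref{sec:reduction} finds an elliptic curve of degree at most $2$ in the reduction of $J$. Section~\ref{sec:form} turns it into a totally positive $\delta\in K_+$ of trace at most $2$. Section~\ref{sec:tangent} shows that $p$, if larger than $3$, divides the positive integer $\Nm(\delta)\Delta(\OO_+)$, and deduces the theorem. The version with a set of primes is in Section~\ref{sec:set}, and Section~\ref{sec:example} gives an example.

\section{Reduction of Picard curves}\label{sec:reduction}

Until the proof of Theorem~\ref{thm:main} in Section~\ref{sec:tangent}, we assume its hypotheses and also $p>3$. Let $R$ be the local ring of $L$ at $\frakp$, and let $k$ be an algebraic closure of its residue field. A bar denotes reduction to $k$.

\begin{lemma}\label{lem:model}
After an extension of $L$, an affine substitution in $x$, and a scaling of $y$, the curve $C$ has an equation $y^3=g(x)$ such that $g\in R[x]$ splits over $L$, the reduction $\gbar$ is separable, and either
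\begin{enumerate}
\item $g=x^4+ax^2+bx+c$, or
\item $\gbar$ has degree $2$ or $3$, and $g(0)=g(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose two roots of the quartic that are $\frakp$-adically closest to each other, and move them to $0$ and $1$. Now all differences of distinct roots have valuation at most $0$, so the roots that lie in $R$ have distinct reductions. Scale $y$ so that
\[
g(x)=\prod_{r\in R}(x-r)\prod_{r\notin R}(1-x/r),
\]
where $r$ runs over the roots. Then $\gbar$ is separable of degree $2$, $3$ or $4$. If the degree is $4$, translate $x$ by an element of $R$ to remove the cubic term.
\end{proof}

An abelian variety with CM has potentially good reduction \cite[Theorem~6]{ST}, so we may assume that $J$ extends to an abelian scheme $\Jcal$ over $R$. Let $\Jbar=\Jcal_k$. We use the following standard facts.
\begin{enumerate}
\item[(a)] For every smooth $R$-scheme $U$, each morphism $U_L\to J$ extends uniquely to $U\to\Jcal$ \cite[\S1.2, Proposition~8]{BLR}. In particular, $\OO$ acts on $\Jcal$ and on $\Jbar$.
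\item[(b)] Reduction is injective on $3$-torsion points, because $\Jcal[3]$ is \'etale over $R$.
\item[(c)] The closure of a theta divisor defines a relatively ample line bundle $\Theta$ on $\Jcal$, which gives a principal polarization $\lambda$. On an Abel--Jacobi image of $C$, the degree of $\Theta$ is the genus $3$ \cite[\S11.2]{BL}.
\end{enumerate}
By the \emph{degree} of a curve in $\Jbar$ we mean the degree of $\Theta$ on it.

For a homomorphism $f:E\to\Jbar$ from an elliptic curve, put $f^\dagger=f^\vee\lambda:\Jbar\to E$, where $E^\vee$ is identified with $E$ by the canonical polarization. Since $f^\vee\lambda f$ is the homomorphism attached to the line bundle $f^*\Theta$, we have
\begin{equation}\label{eq:degree}
f^\dagger f=\deg(f^*\Theta)\in\Z\subset\End(E).
\end{equation}
This integer is positive if $f\ne0$.

\begin{proposition}\label{prop:elliptic}
There is a one-dimensional abelian subvariety $E\subset\Jbar$ of degree at most $2$ with $\zeta_3(E)=E$.
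\end{proposition}

We treat the two cases of Lemma~\ref{lem:model} in turn.

\subsection{The smooth case}\label{sec:smooth}

In case (1), the plane quartic defined by $y^3=g(x)$ is smooth over $R$. Hence $\Jbar=\Jac(\Cbar)$ with its canonical polarization \cite[\S9.4, Proposition~4]{BLR}. As $u(a,b,c)\in R$ and $j(C)\notin R$, we have $\overline b=0$. So $\phi:(x,y)\mapsto(x^2,y)$ is a map of degree $2$ from $\Cbar$ to the elliptic curve $y^3=w^2+\overline aw+\overline c$. It commutes with $y\mapsto\overline\omega y$, so the image $E$ of $\phi^*$ is stable under $\zeta_3$.

Pullback and pushforward are dual under the canonical polarizations \cite[\S1]{Prym}, so $(\phi^*)^\dagger\phi^*=\phi_*\phi^*=2$. By \eqref{eq:degree}, $E$ is an elliptic curve of degree at most $2$.\qed

\subsection{The singular case}\label{sec:singular}

In case (2), the plane quartic has singular reduction. But the affine scheme $U=\Spec R[x,y]/(y^3-g)$ is still smooth over $R$, because $\gbar$ is separable. The smooth completion $D$ of $U_k$ is a plane cubic, so it has genus $1$.

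Embed $C$ in $J$ by $P\mapsto[P-(0,0)]$, so that $\zeta_3$ restricts to $\rho$. The five fixed points of $\rho$ are $3$-torsion points, because $1+\zeta_3+\zeta_3^2=0$. By (b), they reduce to five \emph{distinct} fixed points of $\zeta_3$ on $\Jbar$.

By (a), the embedding extends to a morphism $U\to\Jcal$. Its reduction extends to $f:D\to\Jbar$, with $f\rho=\zeta_3f$. The points $f(0,0)=0$ and $f(1,0)$ are two of our five points, so $f$ is non-constant. With $(0,0)$ as the origin of $D$, it is a homomorphism. Thus $E=f(D)$ is an elliptic curve, stable under $\zeta_3$.

Let $Z$ be the schematic closure of $C$ in $\Jcal$. It is flat and projective over $R$, so $Z_k$ has pure dimension $1$ and the same degree as $C$, which is $3$. This degree is the sum of the degrees of the components of $Z_k$, counted with multiplicities \cite[\S9.1]{BLR}. Now $Z_k$ contains $E$ and all five points. But $\zeta_3$ has at most three fixed points on $E$, because $(1-\zeta_3)^2=-3\zeta_3$ shows that $1-\zeta_3$ has degree $3$ on $E$. So $Z_k$ has a component other than $E$, and $E$ has degree at most $2$.\qed

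\section{Using the polarization to get a trace form}\label{sec:form}

Let $i:E\to\Jbar$ be the inclusion of the curve of Proposition~\ref{prop:elliptic}, and consider the additive map
\[
T:\OO\longrightarrow\End(E),\qquad\alpha\longmapsto i^\dagger\alpha i.
\]

\begin{lemma}\label{lem:delta}
We have $T(\OO_+)\subset\Z$. There is a totally positive $\delta\in K_+$ with $\tr(\delta)\in\{1,2\}$ such that $T(\alpha)=\tr(\delta\alpha)$ for all $\alpha\in\OO_+$.
\end{lemma}

\begin{proof}
Each $\alpha\in\OO_+$ is fixed by the Rosati involution, so \eqref{eq:degree} gives
\[
T(\alpha^2)=(\alpha i)^\dagger(\alpha i)\in\Z.
\]
This integer is positive if $\alpha\neq0$, since $\alpha$ then divides a non-zero integer and so $\alpha i\ne0$. From $2T(\alpha)=T((\alpha+1)^2)-T(\alpha^2)-T(1)$ we get $T(\alpha)\in\Q\cap\End(E)=\Z$.

The trace pairing is non-degenerate, so $T(\alpha)=\tr(\delta\alpha)$ on $\OO_+$ for some $\delta\in K_+$. The trace of $\delta$ is $T(1)$, which is the degree of $E$. By density, the form $\tr(\delta\alpha^2)$ is non-negative on $K_+\otimes\R=\R^3$. So the conjugates of $\delta$ are non-negative, and they are positive as $\delta\ne0$.
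\end{proof}

Let $\eta_1,\eta_2,\eta_3$ be a $\Z$-basis of $\OO_+$, and let $\sigma_1,\sigma_2,\sigma_3$ be the real embeddings of $K_+$. The integer matrix $G=(T(\eta_r\eta_s))_{r,s}$ equals $V^{\mathrm t}\operatorname{diag}(\sigma_1\delta,\sigma_2\delta,\sigma_3\delta)V$ for $V=(\sigma_r\eta_s)_{r,s}$. Hence
\begin{equation}\label{eq:det}
\det G=\Nm(\delta)\,\Delta(\OO_+)\in\Z_{>0}.
\end{equation}

\section{Using the tangent space to get bounds}\label{sec:tangent}

It remains to see that $G$ is singular modulo $p$.

\begin{proposition}\label{prop:divides}
The prime $p$ divides $\Nm(\delta)\,\Delta(\OO_+)$.
\end{proposition}

\begin{proof}
The free $R$-module $\Lie(\Jcal)$ has fibres $\Lie(J)$ and $\Lie(\Jbar)$. So the characteristic polynomial of $\zeta_3$ on $\Lie(\Jbar)$ is the reduction of \eqref{eq:charpoly}. As $\overline\omega\ne\overline\omega^2$, every eigenspace has dimension at most $2$.

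Let $\tau$ span $\Lie(E)$. Since $E$ is stable under $\zeta_3$, the vector $i\tau$ lies in an eigenspace. Since $\OO$ is commutative, the three vectors $\eta_si\tau$ lie in that same eigenspace. Hence $\sum_sc_s\eta_si\tau=0$ for some non-zero $(c_1,c_2,c_3)\in k^3$. Applying $i^\dagger\eta_r$ gives
\[
\sum_sT(\eta_r\eta_s)\,c_s=0\quad\text{in $k$}\qquad(r=1,2,3).
\]
So $\det G$ vanishes in $k$, and \eqref{eq:det} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Delta=\Delta(\OO_+)$. Minkowski's discriminant bound gives $\Delta\ge(3^3/3!)^2=81/4$, so \eqref{eq:newbound} holds for $p\le3$. For $p>3$, Proposition~\ref{prop:divides} and the inequality of arithmetic and geometric means give
\[
p\le\Nm(\delta)\,\Delta\le\Bigl(\frac{\tr(\delta)}{3}\Bigr)^3\Delta\le\frac{8}{27}\,\Delta.
\]
If $\mu$ has conjugates $\mu_1,\mu_2,\mu_3$, then $\Z[\mu]\subset\OO_+$ and the same inequality give
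\[
\Delta\le\prod_{r<s}(\mu_r-\mu_s)^2\le\Bigl(\frac13\sum_{r<s}(\mu_r-\mu_s)^2\Bigr)^3
=\Bigl(\tr(\mu^2)-\frac13\tr(\mu)^2\Bigr)^3\le\tr(\mu^2)^3.
\]
Finally, $\Delta\le(1+\frac{16}{\pi}\Delta^{1/2})^3\le(\frac29+\frac{16}{\pi})^3\Delta^{3/2}<196\,\Delta^{3/2}$. As $p\le\Delta$, this proves \eqref{eq:oldbounds}.
\end{proof}

\begin{remark}
The hypothesis on $j(C)$ was used only in Section~\ref{sec:smooth}, where $C$ has good reduction. So \eqref{eq:newbound} also holds for every prime at which $C$ does not have potentially good reduction.
\end{remark}

\section{Computing the set of primes}\label{sec:set}

Proposition~\ref{prop:divides} gives a list of candidates for $p$, and not only a bound. Let $S$ be the set of totally positive $\delta\in K_+$ with $\tr(\delta)=2$ and $\tr(\delta\OO_+)\subset\Z$. This is the set of points of a lattice inside a triangle, so it is finite and easy to enumerate.

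The refined theorem \cite[Theorem~9.1]{KLS} is phrased in terms of an integer $N_\mu$, whose definition we recall. From here on, the letters $x,a,b,e,f$ denote integers. Fix $\mu\in\Z+2\OO_+$ with $K_+=\Q(\mu)$. Consider the triples of integers $(x,a,m)$ with
\begin{equation}\label{eq:range}
m\in\{1,2\},\qquad a>0,\qquad x^2+2a\le\tr(\mu^2).
\end{equation}
For each triple, there are unique integers $b,e,f$ such that the characteristic polynomial of
\[
M=\begin{pmatrix}x&a&b\\1&0&e\\0&1&f\end{pmatrix}
\]
is the minimal polynomial of $\mu$. Let $\iota:K\to\mathrm{M}_{3\times3}(\Q(\zeta_3))$ be the $\Q(\zeta_3)$-algebra homomorphism with $\iota(\mu)=M$, and put
\[
\gamma=m(ae+bf),\qquad n=m(a\gamma-mb^2).
\]
Call the triple \emph{admissible} if $\gamma$ and $n$ are positive and all matrices in $\iota(\Z+2\OO)$ have entries in $\frac1n\Z[\zeta_3]$, with top row in $\Z[\zeta_3]$. Then $N_\mu$ is the product of the numbers $n$ over the admissible triples.

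\begin{theorem}\label{thm:main2}
Under the hypotheses of Theorem~\ref{thm:main}, the prime $p$ divides
\begin{enumerate}
\item the integer $6\prod_{\delta\in S}\bigl(\Nm(\delta)\Delta(\OO_+)\bigr)$, and
\item the integer $6N_\mu$, for every $\mu\in\Z+2\OO_+$ with $K_+=\Q(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $p>3$. If $\tr(\delta)=1$ in Lemma~\ref{lem:delta}, then we replace $T$ and $\delta$ by $2T$ and $2\delta$. Now $\delta\in S$, and (1) follows from Proposition~\ref{prop:divides}.

For (2), we write the form $T(\eta\eta')$ in a suitable basis. We have $T(\eta\zeta_3)=T(\eta)\zeta_3$, where $\zeta_3$ on the right is restricted to $E$. As $K=K_+\oplus K_+\zeta_3$, the map $T$ extends to a $\Q(\zeta_3)$-linear map $K\to\Q(\zeta_3)$. Endomorphisms of $E$ are integral over $\Z$, so $T(\OO)\subset\Z[\zeta_3]$. With $T(1)=2$, this gives
\begin{equation}\label{eq:even}
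T(\Z+2\OO)\subset2\Z[\zeta_3].
\end{equation}
So $x=\frac12T(\mu)$ and $a=\frac12T((\mu-x)^2)>0$ are integers. We show that $(x,a,2)$ is admissible and that $p$ divides its $n$.

The elements $q_0=1$, $q_1=\mu-x$, $q_2=\mu q_1-a$ form a basis of $\Z[\mu]$ with $T(q_1)=T(q_2)=0$. Since $\mu q_0=xq_0+q_1$ and $\mu q_1=aq_0+q_2$, multiplication by $\mu$ has matrix $M$. So $\iota$ is the regular representation in this basis. From $T(q_1q_2)=T(\mu q_2)$ and $T(q_2^2)=T(q_1\mu q_2)$ we get
\[
H:=(T(q_rq_s))_{r,s}=\begin{pmatrix}2&0&0\\0&2a&2b\\0&2b&\gamma\end{pmatrix}.
\]
This matrix is positive definite, so $\gamma,n>0$. Its determinant $2n$ equals $[\OO_+:\Z[\mu]]^2\det G$, so $p\mid n$. For $\eta\in\Z+2\OO$, the matrix $H\iota(\eta)=(T(q_r\eta q_s))_{r,s}$ has entries in $2\Z[\zeta_3]$ by \eqref{eq:even}. Multiplying by $H^{-1}$ gives the integrality conditions, as the lower block of $H$ has determinant $n$.

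Finally, extend $q_0/\sqrt2$, $q_1/\sqrt{2a}$ to an orthonormal basis of $K_+\otimes\R$ for our form. In that basis, $\mu$ acts by a symmetric matrix with first column $(x,\sqrt a,0)^{\mathrm t}$. The squares of its entries sum to $\tr(\mu^2)$, which proves \eqref{eq:range}.
\end{proof}

\section{An example}\label{sec:example}

We compare the bounds for the field of \cite[Section~10, Example~2]{KLS}. Let $K_+=\Q(\alpha)$ with $\alpha^3=\alpha^2+4\alpha+1$, and let $\OO$ be the maximal order of $K_+(\zeta_3)$. Then $\OO_+=\Z[\alpha]$ has discriminant $169$. The second bound in \eqref{eq:oldbounds} is about $3\cdot10^5$, while \eqref{eq:newbound} gives $p\le50$.

An element $\delta\in S$ is determined by the integers $s=\tr(\delta\alpha)$ and $t=\tr(\delta\alpha^2)$. In the basis $1,\alpha,\alpha^2$ we have
\[
G=\begin{pmatrix}2&s&t\\ s&t&t+4s+2\\ t&t+4s+2&5t+5s+2\end{pmatrix}.
\]
This matrix is positive definite for the following $27$ pairs $(s,t)$.
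\[
\begin{array}{r|l|l}
s&t&\det G\\ \hline
-2&3,4&5,\ 8\\
-1&1,\dots,6&1,\ 13,\ 25,\ 31,\ 25,\ 1\\
0&2,\dots,7&8,\ 25,\ 40,\ 47,\ 40,\ 13\\
1&4,\dots,8&5,\ 31,\ 47,\ 47,\ 25\\
2&7,8,9&25,\ 40,\ 31\\
3&9,10,11&13,\ 25,\ 5\\
4&11,12&1,\ 8
\end{array}
\]
So the only candidates $p>3$ are $5$, $13$, $31$ and $47$. These are also the odd prime factors of the number $N_\mu$ computed in \cite{KLS}. The curve that Koike and Weng \cite[\S6.1]{KW} found numerically for this order has
\[
\frac{a^3}{b^2}=-\frac{7^6\cdot13}{2^3\cdot5^2\cdot47^2}
\]
in the notation of \eqref{eq:picard}. Its denominator contains $47$, the largest prime that \eqref{eq:newbound} allows.

\end{document}
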